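\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\p}{\mathfrak p}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\st}[1]{\cite[Tag #1]{St}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}

\title{Algebraic attractors are always representable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
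Let a diagonalizable monoid scheme $A(M)_S$ act on an algebraic space $X$.
We prove that the attractor $X^N$ of every submonoid $N\subset M$ is an
algebraic space, unramified over $X$. The space $X$ need not be
quasi-separated or locally of finite type, and the monoids need not be
cancellative or finitely generated. This removes all the hypotheses of
Mayeux's representability theorem. Attractors inherit the usual separation and
finiteness properties of $X$. Along the way we show that every action of a
diagonalizable group scheme on an algebraic space has an equivariant atlas.
For monoids such atlases may fail to exist, and the proof proceeds by induction
on the ideals of $M$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $S$ be a scheme and let $M$ be a commutative monoid. The monoid ring
$\Z[M]=\bigoplus_m\Z\chi^m$ defines a monoid scheme $A(M)=\Spec\Z[M]$, written
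$D(M)$ when $M$ is a group. Mayeux's algebraic magnetism \cite{Ma} studies an
action of $A(M)_S$ through a family of functors called attractors. Its basic
theorem says that, under several assumptions, these functors are algebraic
spaces. This article shows that no assumption is needed.

\subsection{Algebraic attractors}
Let $X$ be an algebraic space over $S$ with an action of $A(M)_S$. A
\emph{magnet} is a submonoid $N\subset M$. The monoid $A(M)$ acts on $A(N)$
through the homomorphism $\pi:A(M)\to A(N)$.

\begin{dfn}[\cite{Ma}]
The attractor $X^N$ sends an $S$-scheme $T$ to the set of $A(M)_T$-equivariant
$T$-morphisms $A(N)_T\to X_T$.
\end{dfn}

Evaluation at the unit gives a morphism $X^N\to X$. A \emph{face} of $N$ is a
submonoid $F$ whose complement is an ideal. The smallest face is the group of
units $N^*$. Restriction to the closed subscheme $A(F)\subset A(N)$ gives a
morphism $X^N\to X^F$.

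\subsection{Summary of results}
Algebraic spaces are those of \cite{St}, with no separation axiom. Unramified
means formally unramified and locally of finite type.

\begin{thm}\label{main}
For all $S$, $M$, $X$ and $N$ as above, $X^N$ is an algebraic space and
$X^N\to X$ is unramified. Moreover:
\begin{enumerate}
\item If $X/S$ is quasi-separated, separated, locally of finite presentation,
quasi-compact and quasi-separated, or of finite presentation, then so is
$X^N/S$.
\item If $X$ is a scheme, then $X^N$ is a scheme.
\item If $N$ is cancellative, then $X^N\to X^F$ is affine for every face $F$
of $N$.
\end{enumerate}
\end{thm}

We also prove the following.
\begin{enumerate}
\item If $M$ is a group, every $X$ has an equivariant atlas $U\to X$ such that
all the morphisms $U^N\to X^N$ are \'etale and surjective
(Theorem~\ref{atlas}). An \emph{equivariant atlas} is an equivariant \'etale
surjection from a disjoint union of stable affine schemes.
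\item If $M$ is cancellative and $X/S$ is smooth, every $X^N\to X^F$ is an
affine space fibration (Theorem~\ref{BB}).
\end{enumerate}

\subsection{Examples}
For $M=\Z\cup\{\infty\}$ there is an action on a smooth complex algebraic space
with no equivariant atlas (Example~\ref{noatlas}). So Theorem~\ref{main} cannot
be obtained by constructing atlases in greater generality.
Examples~\ref{excancel} and~\ref{exqc} show that cancellativity cannot be
dropped from Theorems~\ref{main}(iii) and~\ref{BB}, and that quasi-compactness
alone does not pass to attractors.

\subsection{Related literature}
\begin{enumerate}
\item The result we improve is \cite[Theorem 8.3]{Ma}. There $M$ is a group,
$X$ is quasi-separated and has an $N^*$-fixed-point-reflecting atlas, and
either $X$ is separated or $N$ is finitely generated. Romagny's appendix to
\cite{Ma} derives such atlases from \cite{AHR21} when $M$ is finitely
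generated, $X$ is locally of finite presentation, and either $X$ is separated
or $M/N^*$ is torsion-free. For separated $X$, cancellative monoids reduce to
groups \cite[Remark 8.4]{Ma}. For general monoids, \cite[Theorem 3.20]{Ma}
treats the $S$-affine case.
\item The recent survey \cite{Ma26} constructs strongly fixed-point-reflecting
atlases when $M$ is a finitely generated group and $X$ is separated and locally
of finite presentation over a separated base. It also proves the fibration
statement of Theorem~\ref{BB}, for all faces, for Zariski locally linearizable
actions.
\item Attractors for $\mathbb G_m$ go back to \cite{Bi73}. Their
representability is due to Drinfeld \cite{Dr} for spaces of finite type over a
field, and to Richarz \cite{Ri} for \'etale locally linearizable actions. See
\cite{AHR20,AHR21,HLP} for mapping stacks and \cite{JS} for linearly reductive
monoids.
\item Our main external input is the local structure theorem of Alper, Hall,
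Halpern-Leistner and Rydh \cite{AHHLR}, recalled in Section~\ref{s:atlas}.
Proposition~\ref{groupsec} adapts \cite[Lemma 1.11]{Ri} and
\cite[Proposition 5.1]{Ma}. Proposition~\ref{toqs} combines the space of
connected components of a smooth morphism \cite{LMB,Ro} with the classical
proof that a connected algebraic group is quasi-compact. The last step of
Theorem~\ref{BB} is the argument of \cite[Theorem 12.4]{Ma}.
Example~\ref{noatlas} was suggested by de Jong's observation that the structure
sheaf of an affine henselian scheme can have nonzero cohomology.
\end{enumerate}

\subsection{Organization of the paper}
Section~\ref{s:mono} contains preliminaries. Sections~\ref{s:glue}
and~\ref{s:etale} study gluing, equality and lifting of equivariant morphisms.
Section~\ref{s:atlas} treats groups. Section~\ref{s:face} constructs a
substitute for an atlas near a face. Section~\ref{s:rep} proves
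representability, and Section~\ref{s:prop} proves the remaining assertions.
Section~\ref{s:ex} contains the examples.

\subsection{Guide to the reader}
For groups, representability only needs Sections~\ref{s:mono}, \ref{s:etale}
and~\ref{s:atlas}. For monoids, we suggest reading the beginning of
Section~\ref{s:rep} first, since it explains the role of the other sections.

\section{Monomial schemes}\label{s:mono}

This section fixes conventions and introduces the sources of our equivariant
morphisms.

\subsection{Conventions}
All our results are Zariski local on $S$, so we assume that $S$ is affine. An
invariant morphism $A(N)_T\to S$ then factors uniquely through $T$. Hence $X^N$
does not change if we regard $X$ as a space over $\Z$ with an action of
$G=A(M)$. We call this a \emph{$G$-space} and work over $\Z$. Affine
$G$-schemes correspond to $M$-graded rings. The letter $k$ denotes an
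algebraically closed field, and qcqs means quasi-compact and quasi-separated.

A morphism of fppf sheaves is called \'etale, unramified, affine or
quasi-compact if it is representable by algebraic spaces and has this property.
A \emph{chart} of a sheaf at a geometric point $f$ is an \'etale morphism from
an affine scheme through which $f$ factors. A sheaf with a chart at every
geometric point is an algebraic space \st{04S6}. (We impose no bound on the
size of disjoint unions. Geometric points of our sheaves are defined over
fields of bounded cardinality, so a set of charts suffices.)

The equalizer of two morphisms to an algebraic space is an unramified
monomorphism. A separated unramified space over a scheme is a scheme \st{03XX}.
If the base is affine, its quasi-compact open subschemes are quasi-affine
\st{02LR}. Every qcqs space $X$ has an affine morphism $c:X\to X_0$ with $X_0$
of finite presentation over $\Z$ \st{07SU}. We call $c$ an
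\emph{approximation}. We also use the following standard limit arguments.

\begin{fact}\label{limit}
Let $Y=\lim Y_\lambda$ be a cofiltered limit of qcqs spaces over $X$ with
affine transition morphisms, and let $U\to X$ be a morphism.
\begin{enumerate}
\item If $U\to X$ is locally of finite type, two $X$-morphisms $Y_\lambda\to U$
which agree on $Y$ agree on some $Y_\mu$.
\item If $U\to X$ is locally of finite presentation, every $X$-morphism
$Y\to U$ comes from some $Y_\lambda$.
\item Let affine semigroup schemes $\Gamma_\lambda$ act compatibly on $X$, and
let $U$ be an affine scheme \'etale over $X$. A lift to $U$ of the action of
$\lim\Gamma_\lambda$ extends to a lift of the action of some $\Gamma_\lambda$.
\end{enumerate}
\end{fact}

For (iii), apply (ii) to $\Gamma_\lambda\times U$ and (i) to
$\Gamma_\lambda\times\Gamma_\lambda\times U$.

\begin{fact}\label{free}
Let $Y$ be an affine scheme such that $\cO(Y)$ is a free $\Z$-module.
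\begin{enumerate}
\item If $Z\subset Y_T$ is a closed subscheme, the condition $Z_{T'}=Y_{T'}$
defines a closed subscheme of $T$.
\item Let $R\to k$ be a local homomorphism of local rings. Two sections of a
separated \'etale $Y_R$-scheme which agree on $Y_k$ are equal.
\end{enumerate}
\end{fact}

\begin{proof}
For (i), take as equations the coefficients of the equations of $Z$. In (ii),
the locus where the sections differ is open and closed. Its ring is a
projective, hence free, $R$-module which vanishes after tensoring with $k$.
\end{proof}

\subsection{Idempotents}
A face $F$ of $M$ defines an idempotent $e_F\in G(\Z)$, at which $\chi^m$ is
$1$ for $m\in F$ and $0$ otherwise. The equations $\chi^{2m}=\chi^m$ define the
closed subscheme $G^\id$ of idempotents. It is the constant scheme attached to
the profinite set of faces. In particular it is integral over $\Z$. For $e=e_F$
and a $G$-space $X$, we write $eX$ for the equalizer of $e$ and the identity.
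It is a retract of $X$, on which the monoid $eG=A(F)$ acts. It is
quasi-separated, or qcqs, if $X$ is.

\begin{dfn}
A \emph{monomial scheme} for $M$ is a $G$-scheme
$Y=\Spec\Z[N]/(\chi^n,\ n\in I)$, where $N$ is a magnet and $I$ is a possibly
empty ideal of $N$. We put $\deg Y=N\setminus I$ and $Y^\id=Y\cap A(N)^\id$.
For a $G$-space $X$, we denote by $\Map(Y,X)$ the fppf sheaf whose $T$-points
are the equivariant morphisms $Y_T\to X$.
\end{dfn}

A quotient of $\Z[N]$ by monomials and differences of monomials is a free
$\Z$-module. This applies to $\cO(Y)$ and $\cO(Y^\id)$. The next statement
plays the role of properness.

\begin{prop}\label{compact}
For every monomial scheme $Y$, the action $G\times Y^\id\to Y$ is surjective.
If $\Omega\subset Y_T$ is open and stable, the set of $t\in T$ such that
$Y_t\subset\Omega$ is open.
\end{prop}

\begin{proof}
View $y\in Y(k)$ as a homomorphism $N\to(k,\times)$. Let $F$ be the face of $N$
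where it is nonzero, and let $F'=\{m: (m+M)\cap F\neq\emptyset\}$ be the face
of $M$ generated by $F$. If $a+m=b+m$ with $a,b\in F$ and $m\in F'$, then
$a+n=b+n$ for some $n\in F$. So $F^\gp\to F'^\gp$ is injective. As $k^\times$
is divisible, $y|_F$ extends to $F'\to k^\times$. Extending by zero gives
$g\in G(k)$ with $ge_F=y$. It follows that $Y_t\subset\Omega$ if and only if
$Y^\id_t\subset\Omega$. This is an open condition because $Y^\id_T\to T$ is
closed.
\end{proof}

The affine case is essentially \cite[Theorem 3.20]{Ma}.

\begin{prop}\label{affine}
Let $Y$ be a monomial scheme.
\begin{enumerate}
\item If $W\to X$ is equivariant and affine, then $\Map(Y,W)\to\Map(Y,X)$ is
affine. It is of finite type if $W\to X$ is.
\item Let $W$ be an affine $G$-scheme. Then $\Map(Y,W)$ is an affine scheme. If
a morphism of monomial schemes $Y\to Y_1$ is given by an inclusion
$\deg Y_1\subset\deg Y$, then $\Map(Y_1,W)\to\Map(Y,W)$ is a closed immersion.
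In particular $W^N$ is closed in $W$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $T$ be affine and $Y_T\to X$ be equivariant. Present the ring of
$Y_T\times_XW$ over $\cO(Y_T)$ by homogeneous generators and relations. An
equivariant section sends a generator of degree $m$ to a multiple $a\chi^m$ if
$m\in\deg Y$, and to $0$ otherwise. The relations are polynomial equations in
the coefficients $a$. This proves (i). For (ii), take $X=\Spec\Z$. Factoring
through $Y_1$ means that some of the coefficients vanish.
\end{proof}

\section{Gluing and equality of morphisms}\label{s:glue}

In this section we show that the conditions needed to assemble a morphism from
its restrictions to closed subschemes are representable.

A \emph{finite closed covering} of $Y$ is a finite family of closed subschemes
$Y_i$ which covers $Y$ as a set. Sections of an \'etale $Y$-space over the
$Y_i$ which agree on the $Y_i\cap Y_j$ glue uniquely. Indeed, this can be
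checked when $Y$ is strictly local, and then all its nonempty closed subschemes
are strictly local.

\begin{lem}\label{rigid}
Let $P\to Y$ be a schematically dominant morphism of affine schemes. Two
morphisms from $Y$ to an algebraic space are equal if they agree on $P$ and on
each member of a finite closed covering.
\end{lem}

\begin{proof}
The equalizer $Z$ receives a surjection from the finite $Y$-scheme
$\coprod Y_i$. So $Z\to Y$ is a proper monomorphism, that is, a closed
immersion. As $P\to Y$ factors through it, $Z=Y$.
\end{proof}

Call a morphism $P\to Y$ of affine schemes \emph{admissible} if
$\cO(Y)\to\cO(P)$ is injective and its cokernel is a free $\Z$-module.

\begin{prop}\label{glue}
Let $\pi:P\to Y$ be admissible. Let $(P_i)$ and $(Y_i)$ be finite closed
coverings such that $\pi$ induces admissible morphisms $P_i\to Y_i$. Let $T$ be
affine, and let $a:P_T\to X$ and $\varphi_i:Y_{i,T}\to X$ be morphisms to an
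algebraic space with
\[
\varphi_i\pi=a\ \text{ on }P_{i,T},\qquad
\varphi_i=\varphi_j\ \text{ on }(Y_i\cap Y_j)_T.
\]
Then the functor of morphisms $\varphi:Y_{T'}\to X$ which extend the
$\varphi_i$ and satisfy $\varphi\pi=a$ is represented by a closed subscheme
of $T$.
\end{prop}

\begin{proof}
There is at most one $\varphi$ by Lemma~\ref{rigid}. A \emph{frame} consists of
affine schemes $Y'$ and $U$, \'etale over $Y_T$ and $X$, and of lifts
$\varphi'_i:Y'_i\to U$ of the $\varphi_i$ which agree on intersections. Here
primes denote base change to $Y'$. Such lifts exist over the strict
localizations of $Y_T$, so frames cover $Y_T$ by Fact~\ref{limit}. In a frame,
the $\varphi'_i\pi$ glue to a lift $a':P'\to U$ of $a$. Let $C'\subset\cO(P')$
be the $\cO(Y')$-subalgebra generated by $a'^*\cO(U)$.

We claim that $C'$ depends only on $Y'$. Given two frames $U_1,U_2$ on $Y'$,
the pairs of lifts land, locally on $Y'$, in an affine open subscheme of
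$U_1\times_XU_2$. So we may assume that there is an \'etale morphism
$U_2\to U_1$ compatible with the lifts. Then $C'_1\subset C'_2$. The image of
$C'_1$ in $\cO(P'_i)$ is $\cO(Y'_i)$, so the $Y'_i$ form a finite closed
covering of the $Y'$-scheme $\Spec C'_1$. The lifts $Y'_i\to U_2$ therefore
glue to a lift $\Spec C'_1\to U_2$ of $\Spec C'_1\to U_1$. Its composite with
$P'\to\Spec C'_1$ is $a'_2$, as one checks on the $P'_i$. Hence
$C'_2\subset C'_1$, which proves the claim.

By descent the $C'$ come from a subalgebra $C\subset\cO(P_T)$. Put
$Q=\cO(P)/\cO(Y)$. Since $Q$ is free, the vanishing of $C\to Q\otimes\cO(T')$
is a closed condition on the affine $T$-scheme $T'$. It says that in every
frame $a'_{T'}$ factors through $Y'_{T'}$. If $\varphi$ exists, the
$\varphi'_i$ glue to a lift of $\varphi$, which is such a factorization.
Conversely, such factorizations extend the $\varphi'_i$ because $P_i\to Y_i$ is
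admissible. Their composites to $X$ agree on overlaps by Lemma~\ref{rigid}, and
they define $\varphi$.
\end{proof}

\begin{prop}\label{diag}
Let $Y$ be a monomial scheme and $X$ a $G$-space. The diagonal of $\Map(Y,X)$
is representable and unramified. It is quasi-compact if $X$ is quasi-separated.
\end{prop}

\begin{proof}
Let $T$ be affine, and let $Z\to Y_T$ be the equalizer of two equivariant
morphisms $\varphi,\psi:Y_T\to X$. Let $T^1\subset T$ be the subfunctor where
$\varphi$ and $\psi$ agree on $Y^\id$.

We first show that $T^1\to T$ is unramified. Let $t$ be a geometric point of
$T^1$, and let $Z^\id$ be the part of $Z$ over $Y^\id_T$. Let
$\kappa\in Y^\id$. Over some \'etale neighbourhood of $(\kappa,t)$, an open
subscheme of $Z^\id$ passing through this point maps by a closed immersion
\st{04HH}. The neighbourhoods $C\times T_1$, with $C\subset Y^\id$ open and
closed and $T_1$ an affine \'etale neighbourhood of $t$, are cofinal. After
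shrinking $C$, our open subscheme contains $C\times t$. By compactness we find
one $T_1$ and an open subscheme $Z_1\subset Z^\id_{T_1}$ which is a closed
subscheme of $Y^\id_{T_1}$ and contains $Y^\id_t$. Let $T_2\subset T_1$ be the
closed subscheme over which $Z_1$ is everything (Fact~\ref{free}). Inside
$T^1\times_TT_1$ it is the locus where the section of $Z^\id$ lands in $Z_1$.
This locus is open because $Y^\id$ is integral over $\Z$. So $T_2$ is a chart
of $T^1$ at $t$, unramified over $T$.

Suppose that $X$ is quasi-separated. Choose an approximation $c$ of a
quasi-compact open subspace containing the images of $\varphi$ and $\psi$. On
$Y^\id_T$, both $c\varphi$ and $c\psi$ factor through the product of $T$ with a
finite quotient of $Y^\id$. So they agree exactly over a quasi-compact
$T$-scheme, in which $T^1$ is closed by Fact~\ref{free}. Thus $T^1\to T$ is
quasi-compact.

It now suffices to show that, when $T^1=T$, the functor of sections of $Z$ is
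affine and of finite type over $T$. By Proposition~\ref{compact}, $Z$ is the
image of $G\times Y^\id_T$. So it is quasi-compact, hence quasi-affine and of
finite type over $Y_T$. The ring $\Gamma(Z,\cO)$ is $M$-graded, and $Z$ is a
stable open subscheme of $W=\Spec A$ for a large enough finitely generated
graded $\cO(Y_T)$-subalgebra $A$. By Proposition~\ref{compact} again, the
sections of $Z$ are the equivariant sections of $W$ which extend the given
morphism $Y^\id_T\to Z$. We conclude by Proposition~\ref{affine} and
Fact~\ref{free}.
\end{proof}

\section{Equivariant sections of \'etale morphisms}\label{s:etale}

In this section we prove that $\Map(Y,-)$ sends separated \'etale morphisms to
\'etale morphisms. We begin with groups.

\begin{lem}\label{stable}
Assume that $M$ is a group. A stable open subset of an affine $G$-scheme is a
union of non-vanishing loci of homogeneous functions. A $G$-scheme whose
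quasi-compact open subschemes are quasi-affine is covered by stable affine open
subschemes.
\end{lem}

\begin{proof}
Let $C$ be the reduced complement of the open subset. Choose a function $a$
which vanishes on $C$ but not at a given point outside $C$. Its pullback to
$G\times C$ by the action is nilpotent. So, for some $j$, all homogeneous
components of $a^j$ vanish on $C$. One of them does not vanish at the given
point.

For the second assertion, $G\to\Spec\Z$ is universally open, being a limit of
fppf schemes with surjective transition morphisms. So if $V$ is an affine open
subscheme, $GV$ is open, stable and quasi-compact. Apply the first assertion to
$GV\subset\Spec\Gamma(GV,\cO)$.
\end{proof}

\begin{prop}\label{groupsec}
Assume that $M$ is a group. Put $o=e_{N^*}\in A(N)$ and $\Sigma=D(M/N^*)$. Let
$R$ be strictly henselian and $R\to k$ be local. Let $E\to A(N)_R$ be
equivariant, separated and \'etale. Every point $z\in E(k)$ above $o$ which is
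fixed by $\Sigma_k$ lies on a unique equivariant section.
\end{prop}

\begin{proof}
The equalizer of two such sections is open and stable. By Lemma~\ref{stable} it
contains the non-vanishing locus of some $a\chi^n$ which is nonzero at $o_k$.
This function is a unit, which proves uniqueness.

For existence we may assume $E=\Spec A$, by Lemma~\ref{stable}. The point $z$
extends to an $R$-point above $o$, fixed by $\Sigma_R$ by Fact~\ref{free}. The
corresponding map $A\to R$ kills $A_m$ for $m\notin N^*$, so it gives a graded
$R[N]$-algebra map $A\to R[N^*]$. Using a finite homogeneous presentation,
descend $A$ to a graded \'etale $R[N_1]$-algebra $A_1$, where $N_1$ is
generated by $N^*$ and finitely many elements of $N$. Let $\mathfrak a$ be the
kernel of $R[N_1]\to R[N^*]$. Our map lifts uniquely to
$A_1\to R[N_1]/\mathfrak a^j$ for all $j$, and uniqueness makes these lifts
equivariant. The monoid $N_1/N^*$ is fine and sharp, so there is a homomorphism
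$h:N_1\to\mathbb N$ with $h^{-1}(0)=N^*$ \cite[I.2.2.1]{Og}. The ideal
$\mathfrak a^j$ is zero in degree $n$ once $j>h(n)$. Taking the limit in each
degree gives a graded map $A_1\to R[N_1]$, hence the required section.
\end{proof}

\begin{prop}\label{etale}
Let $M$ be arbitrary and let $Y$ be a monomial scheme. If $E\to Y_T$ is
equivariant, separated and \'etale, its functor of equivariant sections is an
\'etale algebraic space over $T$. Hence $\Map(Y,U)\to\Map(Y,X)$ is \'etale
whenever $U\to X$ is equivariant, separated and \'etale.
\end{prop}

\begin{proof}
By Proposition~\ref{compact}, the locus in the base where two equivariant
sections agree is open. So it suffices to extend an equivariant section $s$
over a geometric point $\Spec k\to T$ to an \'etale neighbourhood, which is
then a chart. By Fact~\ref{limit} we may assume that $T=\Spec R$ is the strict
localization at this point.

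Let $Y$ be defined by $I\subset N$. Let $F$ be a face of $N$ disjoint from $I$,
let $F'$ be the face of $M$ which it generates, and let $\bar F$ be the image
of $F$ in $F^\gp\subset F'^\gp$. The closed subschemes $Y_F=A(\bar F)$ cover
$Y$. The group $D(F'^\gp)$ is a subsemigroup of $G$ with unit $e_{F'}$. It acts
on $Y_F$, and on the open subscheme of $E\times_YY_F$ fixed by $e_{F'}$. This
open subscheme contains $s(Y_{F,k})$. By Proposition~\ref{groupsec}, used over
$R$ for existence and over $k$ for uniqueness, $s|_{Y_{F,k}}$ extends to
$Y_{F,R}$.

Now $Y_F$ is cut out in $Y$ by monomials and differences of monomials. By
Fact~\ref{limit}, finitely many of them define a closed subscheme $Y_F^+$ such
that $s|_{Y^+_{F,k}}$ extends to $Y^+_{F,R}$. The $Y_F^+$ are constructible, so
finitely many of them cover $Y$. The rings of their intersections are free over
$\Z$, so the extensions agree there by Fact~\ref{free}. They glue to a section
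over $Y_R$ extending $s$. It is equivariant by Fact~\ref{free} applied to
$G\times Y$.
\end{proof}

\section{Equivariant atlases for diagonalizable groups}\label{s:atlas}

In this section $M$ is an arbitrary abelian group. We prove the following.

\begin{thm}\label{atlas}
Every $D(M)$-space $X$ has an equivariant atlas $U\to X$ such that $U^N\to X^N$
is \'etale and surjective for every magnet $N$. If $X$ is qcqs, $U$ can be
chosen affine.
\end{thm}

We use the following case of \cite[Theorem 1.9]{AHHLR}. \emph{Let $\mathcal X$
be a qcqs algebraic stack with separated diagonal, all of whose stabilizers are
of multiplicative type. There is a representable \'etale surjection
$\mathcal W\to\mathcal X$, where $\mathcal W$ has an affine good moduli space
and is the quotient of an affine scheme by an affine group scheme over it.}

\begin{prop}\label{qcqs}
If $X$ is qcqs, there is an equivariant \'etale surjection $U\to X$ with $U$
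affine.
\end{prop}

\begin{proof}
If $M$ is finitely generated, apply the quoted result to $\mathcal X=[X/G]$.
Then $U=\mathcal W\times_{\mathcal X}X$ is an algebraic space, affine over
$\mathcal W$. So it is qcqs, and $\Gamma(U,-)$ is exact on quasi-coherent
modules. It is affine by Serre's criterion for algebraic spaces
\cite[\S8]{Ry}.

In general, write $M=\bigcup M_i$ with $M_i$ finitely generated, and put
$G_i=D(M_i)$ and $K_i=D(M/M_i)$. Choose an approximation $c:X\to X_0$. For
large $i$ it is $K_i$-invariant, by Fact~\ref{limit}. Put
$X_i=\Spec_{X_0}(c_*\cO_X)^{K_i}$, so that $X=\lim X_i$. For large $i$, the
morphism $(g,x)\mapsto c(gx)$ factors through $G_i\times X_i$. Its lift
$G\times X\to X_i$ is invariant under $K_i\times K_i$, and $X_i\to X_0$ is
affine. So this lift factors through a morphism $G_i\times X_i\to X_i$. For
large $i$, the axioms of an action hold after composition with $X_i\to X_0$, by
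Fact~\ref{limit}. They then hold in $X_i$, because $X_i\to X_0$ is separated
and $G^r\times X\to G_i^r\times X_i$ is schematically dominant for all $r$.
Thus $X\to X_i$ is affine and equivariant, and we pull back an atlas of $X_i$.
\end{proof}

\begin{prop}\label{toqs}
Every geometric point $x$ of a $G$-space $X$ lifts along an equivariant \'etale
morphism $X^\sharp\to X$ with $X^\sharp$ qcqs.
\end{prop}

\begin{proof}
We first construct an affine $G$-scheme which is smooth over $X$. The orbit of
$x$ is quasi-compact, so it lies in the image of an affine scheme $U$ \'etale
over $X$. By Fact~\ref{limit}, the action of $K=D(M/M_1)$ lifts to $U$ for some
finitely generated subgroup $M_1$. Put $G_1=D(M_1)$. Let $K$ act on $G\times U$
by $\kappa(g,u)=(g\kappa^{-1},\kappa u)$. Descent along the $K$-torsor
$G\to G_1$ gives an affine $G$-scheme $P_0=(G\times U)/K$. Algebraic spaces are
fpqc sheaves \st{0APL}. So the \'etale morphism $G\times U\to G\times X$,
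$(g,u)\mapsto(g,gu)$, descends to an equivariant \'etale morphism
$P_0\to G_1\times X$. Its image contains $G_1\times x$.

Write $G_1=\mu\times\mathbb T$ with $\mu$ finite and $\mathbb T$ a torus. Let
$P_1$ be the Weil restriction of $P_0$ along the finite locally free morphism
$G_1\times X\to\mathbb T\times X$ \st{05YF}. It is a $G$-space, separated and
\'etale over $\mathbb T\times X$. It has a point above $(1,x)$, because $\mu_k$
is Artinian. Evaluation at $1\in\mu$ is a separated \'etale morphism from $P_1$
to the affine scheme $P_0\times_{G_1}\mathbb T$. By Lemma~\ref{stable}, our
point has a stable affine open neighbourhood $P\subset P_1$. The morphism
$P\to X$ is smooth.

Let $R=P\times_XP$. Let $R^0$ be the union of those connected components of the
fibres of $\mathrm{pr}_1$ which meet the diagonal. These components are smooth
and have rational points, so they are geometrically irreducible. Applying
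\st{055R} to the quasi-compact open neighbourhoods of the diagonal, we see that
$R^0$ is open. Its geometric points are the pairs lying in one connected
component of a geometric fibre of $P\to X$. So $R^0$ is a $G$-stable smooth
equivalence relation, and $X^\sharp=P/R^0$ is a $G$-space \st{04S6}. The
morphism $X^\sharp\to X$ is smooth with open diagonal, hence \'etale.

It remains to show that $R^0$ is quasi-compact. Let $V\subset R^0$ be a
quasi-compact open subscheme containing the diagonal. For $(p,p')\in R^0(k)$,
the sets $\{q:(p,q)\in V\}$ and $\{q:(p',q)\in V\}$ are nonempty open subsets
of the same irreducible scheme, so they meet. Hence $R^0$ is the image of the
quasi-compact scheme $V\times_{\mathrm{pr}_2,P,\mathrm{pr}_2}V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{atlas}]
By the two propositions, $X$ is covered by equivariant \'etale morphisms
$V\to X$ with $V$ affine. For $d\geq1$, remove the diagonals from the $d$-fold
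fibre power of $V$ over $X$, and let $V_d$ be the quotient by the free action
of the symmetric group. This $G$-space is \'etale over $X$ and parametrizes the
$d$-element subsets of the fibres of $V\to X$. Its quasi-compact open subspaces
are quotients of quasi-affine schemes by a finite group, so they are
quasi-affine. By Lemma~\ref{stable} it is covered by stable affine open
subschemes. Let $U$ be the disjoint union of these, for all $V$ and $d$.

The morphism $U^N\to X^N$ is \'etale by Proposition~\ref{etale}. Let
$f\in X^N(k)$. The point $x=f(o)$ is fixed by $\Sigma_k$. Choose $V$ with $V_x$
nonempty. An orbit of $\Sigma_k$ in the discrete scheme $V_x$ is finite, so it
defines a fixed point of some $V_d$ above $x$. By Proposition~\ref{groupsec},
$f$ lifts to $U$.

If $X$ is qcqs, one $V$ suffices, the fibres of $V\to X$ are bounded, and the
$V_d$ are quasi-compact. So finitely many affine schemes are enough.
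\end{proof}

\section{Neighbourhoods of faces}\label{s:face}

From now on $M$ is an arbitrary monoid. In this section we construct an affine
$G$-scheme over $X$ which need not be \'etale, but which behaves like an
\'etale one for all monomial schemes close to a given face.

Fix a face $F$ of $M$, and put $\p=M\setminus F$ and $e=e_F$. For a finite
subset $\lambda\subset M$, let $K_\lambda\subset G$ be the closed subsemigroup
defined by $\chi^m=\chi^m(e)$ for $m\in\lambda$. Then $\lim K_\lambda=\{e\}$.
Let $F_\lambda$ be the monoid generated by $\lambda\cap F$, and put
\[
I_\lambda=\{m\in M:\ m+F_\lambda\text{ meets }(\lambda\cap\p)+M\}.
\]
This is an ideal contained in $\p$. The ring $\cO(K_\lambda)$ has a basis
consisting of the nonzero images of the monomials, and $\chi^m$ has zero image
exactly when $m\in I_\lambda$. For an ideal $I$ of $M$, let
$H_I\subset H=A(N)$ be defined by the $\chi^n$ with $n\in N\cap I$.

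\begin{prop}\label{nbhd}
Let $X$ be a $G$-space such that $B=eX$ is an affine scheme. For all large
$\lambda$ there are an affine $G$-scheme $W_\lambda$ and an equivariant
morphism $W_\lambda\to X$ with the following properties.
\begin{enumerate}
\item If $Y$ is a monomial scheme with $\deg Y\cap I_\lambda=\emptyset$, then
$\Map(Y,W_\lambda)\to\Map(Y,X)$ is \'etale. It is surjective if $X$ is qcqs.
\item Given $f\in X^N(k)$, its restriction to $H_{I_\lambda,k}$ lifts
equivariantly to $W_\lambda$ for all large $\lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
Call an affine $K_\lambda$-scheme $Y$ \emph{full} if $K_\lambda\times Y\to Y$
is schematically dominant. For an affine $K_\lambda$-scheme $U$, let
$K_\lambda U$ be the schematic image of the action. It is stable, and it is
full because the comultiplication of $\cO(K_\lambda)$ is split injective. Every
equivariant morphism from a full scheme to $U$ factors through $K_\lambda U$.

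Let $Y$ be as in (i). Then $Y_T$ is full for every affine $T$. Moreover $Y$ is
covered by the closed subschemes $A(F_1)$, where $F_1$ runs over the faces of
its magnet contained in $\deg Y$. The face of $M$ generated by $F_1$ and
$F_\lambda$ does not meet $\lambda\cap\p$. Therefore:
\begin{equation}\label{fix}
\text{each }A(F_1)\text{ is fixed pointwise by an idempotent of }K_\lambda.
\end{equation}

\emph{Step 1: a final tower.} A \emph{tower} over $X$ is a family, defined for
large $\lambda$, of full $K_\lambda$-schemes $Y_\lambda$ with equivariant
morphisms to $X$, such that for $\mu\supset\lambda$ the scheme $Y_\mu$ is a
closed subscheme of $Y_\lambda$ with the induced structures. Put
$Y_\infty=\bigcap Y_\lambda$. By fullness the idempotent $e^*$ is injective on
$\cO(Y_\infty)$. So it is the identity, and $Y_\infty\to X$ factors through
$B$. A morphism of towers is a compatible family of equivariant $X$-morphisms,
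and we identify families which agree for large $\lambda$. We construct a final
tower $(W_\lambda)$ with $W_\infty=B$ and $W_\lambda\to X$ unramified.

Choose an affine scheme $U_0$ \'etale over $X$, an affine \'etale covering
$B'\to B$, and an $X$-morphism $B'\to U_0$. The ring $\cO(B)$ is graded by $F$.
So $B'$ comes from an affine \'etale covering $B'_1\to B_1$, where $\cO(B_1)$
is the part of $\cO(B)$ with degrees in some $F_{\lambda_0}$. For
$\lambda\supset\lambda_0$, the morphism $X\to B\to B_1$ is
$K_\lambda$-invariant. Denote base change along $B'_1\to B_1$ by a prime. It
preserves $K_\lambda$-actions, schematic images and fullness.

The affine scheme $U=U'_0$ is \'etale over $X'$, and $B'\to X'$ lifts to $U$.
The idempotent $U\to B'\to U$ lifts the action of $e$. By Fact~\ref{limit} it
extends to an action of $K_\lambda$ for large $\lambda$. The schemes
$W'_\lambda=K_\lambda U$ form a tower over $X'$ with intersection $B'$. This
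tower is final. Indeed, given a tower $(Y_\lambda)$ over $X'$, the morphism
$Y_\infty\to B'\to U$ extends to $Y_\lambda$ for large $\lambda$, uniquely and
equivariantly, by Fact~\ref{limit}. The extension lands in $W'_\lambda$ by
fullness.

The same argument shows that the pullbacks of $(W'_\lambda)$ to the double and
triple fibre powers of $B'_1$ over $B_1$ are final. So $(W'_\lambda)$ carries a
unique descent datum. By descent of affine schemes it comes from a tower
$(W_\lambda)$ over $X$. This tower is final, since morphisms descend too.

\emph{Step 2: the action of $G$.} Let $K_\lambda$ act on the second factor of
$G\times W_\lambda$. As $G$ is commutative and flat, the action on $X$ makes
$(G\times W_\lambda)$ a tower over $X$. Finality gives morphisms
$G\times W_\lambda\to W_\lambda$, and shows that they are actions for large
$\lambda$. For large $\lambda$ they restrict to the given actions of
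$K_\lambda$, by Fact~\ref{limit}(i), because the two agree on $\{e\}\times B$.
A point $f\in X^N(k)$ makes $(H_{I_\lambda,k})$ a tower. Its morphism to
$(W_\lambda)$ is $G$-equivariant for large $\lambda$, by finality applied to
$(G\times H_{I_\lambda,k})$. This proves (ii).

\emph{Step 3: \'etaleness.} Fix a large $\lambda$ and drop it from the
notation. Let $Y$ be as in (i), let $T$ be affine, and let $Y_T\to X$ be
equivariant. The $G$-scheme $Z=Y_T\times_XW$ is separated and unramified over
$Y_T$. We must show that its functor of equivariant sections is \'etale over
$T$.

Let $Z^\circ$ be the set of those geometric points $z$ of $Z$, with image $y$
in $Y_T$, such that
\[
\kappa y=\kappa'y\ \Longrightarrow\ \kappa z=\kappa'z
\qquad\text{for all }\kappa,\kappa'\in G^\id .
\]
In $G^\id\times G^\id\times Z$ the first equation defines a closed subscheme,
and the second defines an open part of it. Since $G^\id$ is integral over $\Z$,
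it follows that $Z^\circ$ is open. It is also stable. Indeed, for $g\in G(k)$
there are $g'\in G(k)$ and an idempotent $\eta$ with $gg'=\eta$ and $g\eta=g$.
If $z\in Z^\circ$ and $\kappa gy=\kappa'gy$, then $\kappa\eta y=\kappa'\eta y$,
so $\kappa\eta z=\kappa'\eta z$ and $\kappa gz=\kappa'gz$. Every equivariant
section of $Z$, after any base change on $T$, lands in $Z^\circ$.

Put $Y'=(Y_T)'$. The scheme $Z'$ is closed in the \'etale $Y'$-scheme
$E_1=Y'\times_{X'}U$. Let $E_2\subset E_1$ be the set of points fixed by every
idempotent of $K$ which fixes their image in $Y'$. It is open, by the same
argument as above, and it contains $(Z^\circ)'$. By \eqref{fix}, each of its
points is fixed by some element of $K$, so it lies in $Z'$. Thus the set
$(Z^\circ)'$ is open in $E_1$. Consequently $Z^\circ_\red\to(Y_T)_\red$ is
\'etale.

By topological invariance of the \'etale site \st{04DZ}, there are a separated
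\'etale $Y_T$-scheme $E$ and a $Y_T$-morphism $Z^\circ\to E$ which is an
isomorphism on reductions. The action of $G$ extends uniquely to $E$. By
uniqueness, $E'$ is $K$-equivariantly the open subscheme of $E_1$ with
underlying set $(Z^\circ)'$. In particular $Z^\circ\to E$ is a closed
immersion. Consider an equivariant section of $E$ over an affine $T$-scheme. It
gives a $K$-equivariant morphism from a full scheme to $U$, which lands in
$W'$. So the section factors through $Z^\circ$. Hence $Z$ and $E$ have the same
functor of equivariant sections, and Proposition~\ref{etale} applies.

\emph{Step 4: surjectivity.} Let $X$ be qcqs, with approximation $c:X\to X_0$.
Let $V\to X$ be the equalizer of $c$ and $ce$, a monomorphism of finite
presentation through which $B$ factors. It is the pullback of the affine
morphism $(c,e):X\to X_0\times B$ along the graph $B\to X_0\times B$, so $V$ is
affine. For large $\lambda$, both $K_\lambda\times X\to X$ and $W_\lambda\to X$
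factor through $V$, by Fact~\ref{limit}. So $(K_\lambda V)$ is a tower of
monomorphisms to $X$ which receives a morphism from the final tower. Hence
$W_\lambda=K_\lambda V$ for large $\lambda$.

Fix such a $\lambda$, and let $\varphi:Y_k\to X$ be equivariant. By \eqref{fix}
it factors through $V$ on each $A(F_1)_k$. By Fact~\ref{limit}, the same holds
on a constructible closed subscheme containing $A(F_1)_k$. Finitely many of
these cover $Y_k$. Lemma~\ref{rigid}, applied to $K_\lambda\times Y_k\to Y_k$,
gives $c\varphi=ce\varphi$. So $\varphi$ factors through $V$, and then through
$W_\lambda$ by fullness.
\end{proof}

\section{Representability}\label{s:rep}

In this section we prove that attractors are algebraic spaces. We interpolate
between $X$ and $X^N$ by a family of functors indexed by the ideals of $M$.

For an ideal $J$, let $G_J\subset G$ be defined by the $\chi^m$ with $m\in J$.
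The morphism $\pi:G_J\to H_J$ is admissible. Using the orbit map
$X\to\Map(G_J,X)$, put
\[
\Phi_J=X\times_{\Map(G_J,X)}\Map(H_J,X).
\]
A point of $\Phi_J$ is a point $x$ of $X$ with an equivariant morphism
$\varphi:H_J\to X$ such that $\varphi(\pi(g))=gx$ on $G_J$. We have $\Phi_M=X$
and $\Phi_\emptyset=X^N$. A \emph{prime} is the complement of a face. In (b)
below, $I_\lambda$ is the ideal attached to the face $M\setminus\p$ in
Section~\ref{s:face}.

\begin{lem}\label{induction}
Let $\cG$ be a set of ideals of $M$ with the following properties.
\begin{enumerate}
\item[(a)] If $J_1,\dots,J_r\in\cG$ contain $J$, with $r\geq0$, and the
$G_{J_i}$ cover $G_J$, then $J\in\cG$.
\item[(b)] If $\p\in\cG$ is prime, there is $\lambda$ such that $\cG$ contains
every ideal $I$ with $I_\lambda\subset I\subset\p$.
\item[(c)] If $\p$ is prime and $\p\cup(m+M)\in\cG$ for all $m\notin\p$, then
$\p\in\cG$.
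\end{enumerate}
Then $\cG$ contains every ideal.
\end{lem}

\begin{proof}
We first show that $J\in\cG$ if all primes $\p\supset J$ are in $\cG$. For each
of them take $\lambda$ as in (b), so that $J_\p=J\cup I_\lambda\in\cG$. The
subscheme $G_{J_\p}$ contains $K_\lambda\cap G_J^\id$, which is a neighbourhood
of $e_{M\setminus\p}$ in $G_J^\id$. So finitely many $G_{J_\p}$ cover
$G_J^\id$. They cover $G_J$ by Proposition~\ref{compact}, and (a) applies.

It remains to treat primes. Let $(\p_i)$ be a nonempty chain of primes outside
$\cG$, with union $\p$. Suppose that $\p\in\cG$, and take $\lambda$ as in (b).
For large $i$ we have $\lambda\cap\p\subset\p_i$. Then
$I_\lambda\subset\p_i\subset\p$, a contradiction. So, if some prime is outside
$\cG$, Zorn's lemma gives a maximal one $\p$. By the first paragraph, every
ideal strictly containing $\p$ is in $\cG$. This contradicts (c).
\end{proof}

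\begin{prop}\label{stepa}
Suppose that $J_1,\dots,J_r$ contain $J$ and that the $G_{J_i}$ cover $G_J$.
Then $\Phi_J\to\Phi_{J_1}\times_X\dots\times_X\Phi_{J_r}$ is unramified. It is
quasi-compact if $X$ is quasi-separated.
\end{prop}

\begin{proof}
The $H_{J_i}$ cover $H_J$ because $\pi$ is dominant. Given a point
$(x,\varphi_1,\dots,\varphi_r)$, first impose $\varphi_i=\varphi_j$ on
$H_{J_i\cup J_j}$, using Proposition~\ref{diag}. The existence of an extension
$\varphi$ to $H_J$ with $\varphi(\pi(g))=gx$ is then a closed condition, by
Proposition~\ref{glue}. This extension is equivariant by Lemma~\ref{rigid},
applied to $G\times G_J\to G\times H_J$ and to the covering by the
$G\times H_{J_i}$.
\end{proof}

Now fix a prime $\p=M\setminus F$ and put $e=e_F$. Then $G_\p=A(F)$ and
$H_\p=A(N\cap F)$. For $m\in F$, let $F_m$ be the monoid obtained from $F$ by
inverting $m$. Let $\bar F_m$ and $N_m$ be the images of $F$ and $N\cap F$ in
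$F_m$. Put
\[
\Gamma_m=A(F_m),\qquad G^m=A(\bar F_m),\qquad H^m=A(N_m).
\]
So $\Gamma_m$ is the open submonoid $\{\chi^m\neq0\}$ of $G_\p$, while
$G^m\supset\Gamma_m$ and $H^m$ are closed submonoids of $G_\p$ and $H_\p$. Let
$\Theta_m$ be the attractor of $N_m$ for the action of $\Gamma_m$ on $eX$.

\begin{prop}\label{stepc}
Let $J=\p\cup(m+M)$, and map $\Phi_J$ to $eX$ by $x\mapsto ex$. Then
$\Phi_\p\to\Phi_J\times_{eX}\Theta_m$ is unramified. It is quasi-compact if $X$
is quasi-separated.
\end{prop}

\begin{proof}
Let $(x,\varphi_J,\theta)$ be a point of the target. Both $\varphi_J$ and
$\theta$ take values in $eX$. If the point comes from $\Phi_\p$, then
\begin{align*}
\theta&=\varphi_J&&\text{on }H^m\cap H_J,\\
\theta(gh)&=g\theta(h)&&\text{on }G^m\times H^m,\\
\varphi_J(gh)&=g\theta(h)&&\text{on }G_J\times H^m.
\end{align*}
The three sources are monomial schemes for $F_m$, $F_m\times F_m$ and
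$F\times F_m$. Each equation compares two equivariant morphisms to $eX$, where
the products act through multiplication. By Proposition~\ref{diag} we may
assume that the equations hold.

The pairs $(G^m,G_J)$ and $(H^m,H_J)$ are finite closed coverings of $G_\p$ and
$H_\p$, and $G^m\to H^m$ is admissible. The second equation at $h=1$ gives
$\theta(\pi(g))=gx$ on $G^m$. By Proposition~\ref{glue}, it is a closed
condition that $\theta$ and $\varphi_J$ extend to $\varphi:H_\p\to X$ with
$\varphi(\pi(g))=gx$. For such a $\varphi$, the equality
$\varphi(gh)=g\varphi(h)$ holds on $G^m\times H^m$, $G_J\times H^m$ and
$G_\p\times H_J$, and after pullback to $G_\p\times G_\p$. So it holds on
$G_\p\times H_\p$ by Lemma~\ref{rigid}. As $e$ acts trivially on $H_\p$ and
$eG=G_\p$, the morphism $\varphi$ is $G$-equivariant.
\end{proof}

\begin{thm}\label{rep}
For every $G$-space $X$ and every magnet $N$, the attractor $X^N$ is an
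algebraic space, unramified over $X$. If $X$ is qcqs, then $X^N$ is
quasi-compact.
\end{thm}

\begin{proof}
Fix $f\in X^N(k)$. Let $\cG$ be the set of ideals $J$ such that $\Phi_J$ has a
chart at the image of $f$ which is unramified over $X$. We check the conditions
of Lemma~\ref{induction}. The case $J=\emptyset$ then gives the first
assertion. Condition (a) follows from Proposition~\ref{stepa}.

(b) Let $T\to\Phi_\p$ be such a chart, given by $(x,\varphi_\p)$. Put
$B=H_{\p,T}$, and form $\tilde X=X\times_{eX}B$ using $e$ and $\varphi_\p$.
Then $e\tilde X=B$. Let $\rho:H\to H_\p$ be the action of $e$. The point $x$
lifts to $\tilde x=(x,\rho(1))\in\tilde X(T)$, and $f$ lifts to
$\tilde f=(f,\rho)\in\tilde X^N(k)$. For every ideal $I\subset\p$, the orbit
map of $\tilde x$ gives
\[
T\times_{\Phi_\p}\Phi_I=T\times_{\Map(G_I,\tilde X)}\Map(H_I,\tilde X).
\]
Indeed, for a point of the right-hand side, the component $H_I\to B$ agrees
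with $\rho$ on $G_I$, so it equals $\rho$. The component $\varphi:H_I\to X$ is
then subject to $e\varphi=\varphi_\p\rho$, which says that it extends
$\varphi_\p$.

Apply Proposition~\ref{nbhd} to $\tilde X$ and $\tilde f$, and fix a large
$\lambda$. For $I_\lambda\subset I\subset\p$, put
\[
V=T\times_{\Map(G_I,\tilde X)}\Map(H_I,W_\lambda).
\]
Then $V\to\Phi_I$ is \'etale, and the image of $f$ lifts to $V$. The composite
\[
\Map(H_I,W_\lambda)\to\Map(G_I,W_\lambda)\to\Map(G_I,\tilde X)
\]
is a closed immersion followed by an \'etale morphism. So $V$ is an algebraic
space unramified over $T$, and $I\in\cG$.

(c) Order $F$ by divisibility. Then $\lim\Gamma_m=D(F^\gp)$ and
$\bigcap H^m=A(N_\infty)$, where $N_\infty$ is the image of $N\cap F$ in
$F^\gp$. By Theorem~\ref{atlas}, the restriction of $f$ to $A(N_\infty)_k$
lifts equivariantly to an affine $D(F^\gp)$-scheme $U$ \'etale over $eX$. By
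Fact~\ref{limit}, for large $m$ the action extends to $\Gamma_m$, and the lift
extends equivariantly to $H^m_k$. By Propositions~\ref{affine} and~\ref{etale},
$U^{N_m}$ is a chart of $\Theta_m$ at the image of $f$, unramified over $eX$.
Proposition~\ref{stepc} now gives $\p\in\cG$.

For the second assertion, let $X$ be qcqs, and let $\cG$ be instead the set of
ideals $J$ such that $\Phi_J$ is a quasi-compact algebraic space. Again (a)
follows from Proposition~\ref{stepa}. For (b), take $T\to\Phi_\p$ \'etale and
surjective with $T$ affine. Then $\tilde X$ is qcqs, so $V\to\Phi_I$ is \'etale
and surjective by Proposition~\ref{nbhd}. The space $V$ is quasi-compact by
Propositions~\ref{affine} and~\ref{diag}.

For (c), it suffices by Proposition~\ref{stepc} to show that some $\Theta_m$ is
quasi-compact. Let $e_m\in\Gamma_m$ be the idempotent of the face generated by
$m$. For each $\lambda$ we have $e_m\in K_\lambda$ when $m$ is large. So an
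approximation $c:eX\to X_0$ satisfies $ce_m=c$ for large $m$, by
Fact~\ref{limit}. Then $e_mX$ is a retract of $eX$ over $X_0$, so it is affine
over $X_0$, and $e_m:eX\to e_mX$ is affine. By Proposition~\ref{affine},
$\Theta_m$ is affine over $(e_mX)^{N_m}$. Equivariant morphisms to $e_mX$
factor through $e_mH^m=A(N_m\cap F_m^*)$. So $(e_mX)^{N_m}$ is an attractor for
the group $e_m\Gamma_m=D(F_m^*)$, and it is quasi-compact by
Theorem~\ref{atlas}.
\end{proof}

\section{Properties and geometry of attractors}\label{s:prop}

In this section we complete the proof of Theorem~\ref{main} and deduce a
Bia\l ynicki-Birula decomposition. Recall that $S$ is affine.

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is Theorem~\ref{rep}.

(i) Quasi-separatedness follows from Proposition~\ref{diag}, separatedness from
Fact~\ref{free}(i), and the qcqs case from Theorem~\ref{rep}. If $X/S$ is
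limit preserving, so is $X^N/S$, because $H$ and $G\times H$ are affine. This
gives local finite presentation, and finite presentation follows.

(ii) Let $X$ be a scheme and $f\in X^N(k)$. Partition $H^\id$ into finitely
many open and closed subsets $C_a$ such that $f(C_a)$ lies in an affine open
subscheme $U_a\subset X$. The conditions $\varphi(C_a)\subset U_a$ define an
open neighbourhood $\Omega$ of $f$. For two $T$-points of $\Omega$, agreement
on $H^\id$ is a closed condition by Fact~\ref{free}. Where it holds, their
equalizer is an immersion into $H_T$ which is surjective by
Proposition~\ref{compact}, hence closed. So $\Omega$ is separated, by
Fact~\ref{free} again. Being unramified over $X$, it is a scheme.

(iii) The monoid $A(N)$ acts on $X^N$ by translation, and $X^N\to X^F$ is the
retraction onto $e_FX^N$. Let $Q$ be the image of $N$ in $N^\gp/F^\gp$. It is
cancellative and $Q^*=0$. The submonoid $A(Q)\subset A(N)$ has zero $e_F$, so
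it acts on $X^N$ over $X^F$. Let $B\to X^F$ be a morphism from an affine
scheme, and put $Z=X^N\times_{X^F}B$. We must show that $Z$ is affine.

Let $Z^+$ and $Z^0$ be the attractors of $Q$ and $0$ for the action of the
group $D(Q^\gp)$ on $Z$. Let $U$ be an affine piece of the atlas of $Z$ given
by Theorem~\ref{atlas}. The morphism $U^+\to Z^+\times_{Z^0}U^0$ of \'etale
$Z^+$-spaces is bijective on geometric points by Proposition~\ref{groupsec}, so
it is an isomorphism. The $U^0$ cover $Z^0$, so $Z^+\to Z^0$ is affine. Orbit
maps define a morphism from $Z$ to the affine scheme $Z^+\times_{Z^0}B$, and
evaluation at $1$ is a left inverse. A retract of an affine scheme is affine.
\end{proof}

\begin{thm}\label{BB}
Assume that $M$ is cancellative and that $X$ is smooth over $S$. Then every
$X^N$ is smooth over $S$. If $F$ is a face of $N$ and $B$ is an affine scheme
\'etale over $X^F$, then $X^N\times_{X^F}B$ is $B$-isomorphic to a vector
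bundle of finite rank.
\end{thm}

\begin{proof}
By Lemma~\ref{rigid}, the morphism from $X^N$ to the attractor of $N$ for the
group $D(M^\gp)$ is formally \'etale. As $X^N/S$ is locally of finite
presentation, we may assume for the first assertion that $M$ is a group. By
Theorem~\ref{atlas} we may also assume $X=\Spec A$. Let $R\to R_0$ be a
surjection of $\cO(S)$-algebras with square-zero kernel $\mathfrak j$. A graded
map $A\to R_0[N]$ lifts to an algebra map $\varphi:A\to R[N]$. For $a\in A_m$
write $\varphi(a)=\varphi_0(a)+\delta(a)$, where $\varphi_0(a)$ is the
component of degree $m$. Then $\delta(a)\in\mathfrak j[N]$. For $b\in A_{m'}$
we have $\delta(a)\delta(b)=0$, and the terms $\varphi_0(a)\delta(b)$ and
$\delta(a)\varphi_0(b)$ have no component of degree $m+m'$. So $\varphi_0$ is a
graded algebra map lifting the given one. Thus $X^N$ is smooth.

With the notation of the previous proof, $Z=\Spec C$ for a $Q$-graded algebra
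$C$ of finite type over $C_0=\cO(B)$. Its degrees lie in a fine sharp monoid.
By \cite[I.2.2.1]{Og}, we can regrade $C$ by $\mathbb N$ without changing
$C_0$. Let $I$ be the ideal of positive degrees. As $B$ and $Z$ are smooth over
$S$, the immersion $B\to Z$ is regular. So $I/I^2$ is finite projective over
$C_0$, and $\Sym(I/I^2)=\bigoplus I^j/I^{j+1}$. A graded splitting of
$I\to I/I^2$ gives a graded map $\Sym(I/I^2)\to C$ which is an isomorphism on
the graded pieces of the adic filtrations. These filtrations are finite in each
degree, so the map is an isomorphism.
\end{proof}

\section{Examples}\label{s:ex}

This section shows that the remaining restrictions in our statements are
needed. We work over $\mathbb C$.

\begin{ex}[No equivariant atlas]\label{noatlas}
Let $Y=\Spec\mathbb C[x,t]$ and $Y_0=\{t=0\}\cong\A^1$. Let
$Y'=\Spec\mathbb C[x,y]\to Y$ be the double covering $t=y^2-x^2(x+1)$. The
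preimage of $Y_0$ is a nodal cubic $C$, which carries a nontrivial \'etale
$\Z$-torsor $P$. Since $H^1(C,\cO)=0$, this torsor is the pullback of
$\mathbb G_a\to\mathbb G_a/\Z$ along some $\gamma:C\to\mathbb G_a/\Z$.

Let $X\to Y$ be the Weil restriction of $(\mathbb G_a/\Z)\times Y'$ along
$Y'\to Y$. It is a smooth algebraic space, and $\gamma$ defines a section
$\sigma:Y_0\to X$. Let $r:X\to Y_0$ be given by the coordinate $x$. For
$M=\Z\cup\{\infty\}$, the monoid $A(M)$ is $\mathbb G_m$ with a new unit
adjoined. It acts on $X$ by $g\cdot z=\sigma(g\,r(z))$ for $g\in\mathbb G_m$.
If $e$ is the unit of $\mathbb G_m$, then $eX=Y_0$.

Suppose that $U\to X$ is equivariant and \'etale, with $U$ affine and
$\sigma(0)$ in its image. Then $eU\to Y_0$ is $\mathbb G_m$-equivariant and
\'etale, and it has a point above $0$. This point is fixed because
$\mathbb G_m$ is connected. By Proposition~\ref{groupsec}, $\sigma$ lifts to
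$U$. As $U\to Y$ is a smooth morphism of affine schemes, the lift extends to a
$Y$-morphism $V\to U$, where $V$ is an affine \'etale neighbourhood of $Y_0$ in
$Y$ \st{07M7}. Hence $\gamma$, and with it $P$, extends to the smooth scheme
$V\times_YY'$. But $\Z$-torsors on a normal noetherian scheme are trivial. This
is a contradiction.
\end{ex}

\begin{ex}[Non-cancellative monoids]\label{excancel}
An action of $A(\{0,\infty\})$ is an idempotent endomorphism. For a constant
endomorphism of $\mathbb P^1$ and $N=M$, the morphism $X^N\to X^0$ is not
affine.

Next let $M=\{0,\infty\}^2$ and let $N$ be the diagonal. An action is a pair of
commuting idempotents $e,e'$, and $X^N$ is their equalizer. Let
$u:\A^n\to\A^r$ be any morphism, and put $X=\A^n\sqcup\A^r$. Let
$e:X\to\A^r$ be given by $u$ and the identity, and let $e'$ be constant with
value $0\in\A^r$. Then $X^N=u^{-1}(0)\sqcup\{0\}$. So attractors of smooth
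schemes can have arbitrary singularities.
\end{ex}

\begin{ex}[Quasi-compactness]\label{exqc}
Let $\Lambda\subset\mathbb C$ be a free abelian subgroup of infinite rank, and
let $\mu_2$ act by sign on the quasi-compact space $X=\mathbb G_a/\Lambda$.
Then $X^0=\frac12\Lambda/\Lambda$ is infinite and discrete.
\end{ex}

\end{document}
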